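# Satellite quantum key distribution near the asymptotic rate with a small secret memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A satellite pass supplies few photon detections, so finite-size effects consume much or all of its key. Tighter security proofs reduce this penalty but charge it again on every pass, while pooling passes delays the key and requires storing raw data. Here we show that the recurring penalty can be almost removed. The two parties keep a secret $B$-bit reservoir, hash it together with the raw key of each pass, and release key pass by pass. We prove composable security against coherent attacks for decoy-state BB84, with a statistical penalty per pass that falls as $1/B$. A matching converse gives the optimal key rate when $B$ is large and the secrecy error is exponentially small in $B$. We evaluate the bounds for the uplink parameters of Bourgoin *et al.*, who obtained 3374 bits from their best pass and none from single upper-quartile or median passes. With a 37.5 kB reservoir, the long-run yields are 46,400, 18,200 and 850 bits per pass, and the yield stays positive at 56.5 dB of loss. On channels with the same parameters, we prove that no analysis of this protocol that treats a pass in isolation can deliver 36,700, 11,500 or any bits, respectively, with probability one half.

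## I. Introduction

Quantum key distribution (QKD) [1] can reach global distances through a trusted satellite. In an uplink the loss is high, contact lasts a few minutes, and the receiver has little memory or computing power. Bourgoin *et al.* [2] reproduced these conditions in the laboratory, with complete post-processing. They found a positive asymptotic key rate at 56.5 dB, but with finite statistics they obtained key only up to 45.6 dB. Their best emulated pass gave 3374 bits, about 7% of its asymptotic value. Three upper-quartile passes had to be combined to give 165 bits.

Finite-key analysis has since become much sharper. The advances include rigorous decoy-state bounds [3], exact sampling statistics [4], Rényi-entropy proofs [5], a tighter leftover hash lemma [6], and joint treatment of the decoy estimates [7]. Each of these works extracts key from a self-contained block. Such a block loses a number of bits of the order of the square root of its size, and we show below that no better proof can avoid this for the uplink of Ref. [2]. The usual remedy is to pool passes [2, 8, 9], at a cost in storage and delay. Stream privacy amplification [10] produces output before a block is complete, but it relies on predicted channel parameters that are confirmed only at the end of the block.

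Here we change what happens between passes. Ordinary privacy amplification discards a safety margin that, in a typical run, is still secret. We keep that margin in a reservoir and use it again to absorb the fluctuations of the next pass. Each key is secure when it is released, and the channel need not be stable. We also prove that the resulting tradeoff between key rate and memory is asymptotically optimal. To our knowledge both results are new.

Several ingredients come from earlier work. Entropy pools are standard in classical random number generators [11], and our bookkeeping is Lindley's recursion for a queue, with an exponential tail as in Kingman's bound [12]. Our entropy certificates are a form of quantum estimation factors [13] and of the weighted Rényi entropies of van Himbeeck and Brown, developed in Refs. [5, 14].

Section II describes the protocol, and Sec. III proves its security. Section IV gives the results on memory requirements and on the key per pass. We discuss limitations in Sec. V. The work is theoretical: all our numerical values are evaluations of closed formulas at published parameters.

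## II. Implementing QKD with a secret reservoir

### A. BB84 with decoy states

We use the vacuum+weak protocol [15] in the form of Ref. [2]. A pass has $N$ pulses. For each, Alice independently chooses an intensity $k\in\{\mu,\nu,0\}$ with probability $\pi_k$, where $\mu>\nu>0$. She sends a phase-randomized coherent state with a uniformly random basis and bit.

We assume the standard squashing model of the receiver [16]. Each incoming pulse is mapped either to "no click" or to a qubit, which is measured in a uniformly random basis. Eve controls all loss and noise. The classical channel is authenticated, and each pass is processed before the next begins.

After the transmission, the clicks, bases and intensities are announced. The raw key $X$ consists of Bob's bits in the sifted signal rounds of both bases. Other sifted bits may be disclosed. The *record* $c$ of a pulse consists of its intensity and one of four outcomes: no click, unsifted click, sifted and correct, or sifted and wrong. We write $\mathbf c$ for the records of a whole pass. Logarithms are to base 2, and $H_2$ is the binary entropy.

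### B. Error correction

As in Ref. [2], Bob sends parities of $X$ and Alice decodes. She uses them only through their differences from her own parities. Her replies, and the total number $\lambda$ of parities, therefore depend only on the error pattern and on public randomness. We include a linear verification hash in $\lambda$, and let $\epsilon_{\rm cor}$ bound the probability that she accepts a wrong pattern. After successful decoding she knows both $X$ and $\mathbf c$.

In the proofs we give $\mathbf c$ to Eve and assume that every accepted pattern is correct. The real protocol departs from this one with probability at most $\epsilon_{\rm cor}$ per pass.

### C. Privacy amplification

After pass $j$, both parties hold a secret string $S_j$ of $B_j\ge1$ bits, the *reservoir*. A public *balance* $a_j\in[0,B_j]$ tracks the entropy credited to it. The sizes $B_j$ are fixed in advance, and usually all equal $B$. The parties start either with a zero string and $a_0=0$, or with a uniform preshared secret and $a_0=B_0$.

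Each pass earns a credit $g_j=g_j(\mathbf c)$, specified in Sec. III, which may be negative. With an optional fixed deduction $\tau\ge0$, Alice computes

$$
u_j=a_{j-1}+g_j-\lambda_j-\tau,\qquad
\ell_j=\max\{0,\lceil u_j-B_j\rceil\},\qquad
a_j=\max\{0,u_j-\ell_j\}. \tag{1}
$$

She announces $\ell_j$ and a fresh, uniformly random Toeplitz matrix $T_j$ with $\ell_j+B_j$ rows. Both parties compute

$$
(K_j,S_j)=T_j\,(S_{j-1},X_j) \tag{2}
$$

and erase the input. The first $\ell_j$ bits, $K_j$, are the final key. If a pass is aborted, they set $u_j=-\infty$ and reset the reservoir to zero.

Keys may be used while the reservoir is still in service, so we hand each key to Eve as soon as it is released. Let $\delta_j$ be the trace distance between the state of $K_j$ and Eve just before this handover, and the same state with $K_j$ replaced by a uniform string of equal length. At that moment Eve holds $T_j$ and all earlier keys.

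This is the quantity needed for composable security [17]. Consider the hybrid experiment in which the first $j$ keys are real and all later keys are uniform. Public messages and key lengths never depend on the contents of the reservoir, so hybrids $j$ and $j-1$ differ by at most $\delta_j$. The whole mission is therefore secure with parameter $\sum_j(\delta_j+\epsilon_{\rm cor})$.

## III. Security analysis

### A. Entropy certificates

Fix $\beta\in(0,\tfrac12)$ and put $\alpha=1/(1-\beta)$. Eve's quantum system has arbitrary finite dimension. For a classical-quantum state $\rho$ with blocks $\rho_x$, not necessarily normalized, define

$$
\Gamma(X|E)=\inf_\sigma\Big[\sum_x\operatorname{Tr}\big(\sigma^{-\beta/2}\rho_x\sigma^{-\beta/2}\big)^\alpha\Big]^{1/\alpha}, \tag{3}
$$

where $\sigma$ ranges over full-rank states. This quantity scales linearly with $\rho$. For normalized $\rho$ it equals $2^{-\beta\widetilde H_\alpha}$, where $\widetilde H_\alpha$ is the optimized sandwiched conditional Rényi entropy. We use five standard facts.

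* **(P1)** $\Gamma\le\operatorname{Tr}\rho$, with equality if $X$ is constant. Also, $\widetilde H_\alpha$ is nonincreasing in $\alpha$ [18].
* **(P2)** If $E$ contains a classical register, $\Gamma$ is the sum of its values on the unnormalized branches of that register. Channels on $E$ do not increase $\Gamma$ [18]. Hence, after any trace-nonincreasing instrument on $E$, the sum over outcomes is at most the initial $\Gamma$.
* **(P3)** Disclosing an $m$-bit function of $X$ multiplies $\Gamma$ by at most $2^{\beta m}$. This follows by using one $\sigma$ in all branches and applying Hölder's inequality.
* **(P4)** The bracket in Eq. (3) does not increase if $\sigma$ is replaced by a larger operator. Indeed, each term equals $\operatorname{Tr}(\rho_x^{1/2}\sigma^{-\beta}\rho_x^{1/2})^\alpha$, and $t^{-\beta}$ is operator decreasing.
* **(P5)** A pairwise independent hash of $X$ to $\ell$ bits is within trace distance $2^{\beta(\ell-2)}\Gamma(X|E)$ of a uniform string independent of $E$ and of the hash [19]. This covers random Toeplitz matrices, since adding a public uniform offset makes them pairwise independent without changing the distance.

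Suppose that a pass starts from a state $\rho_{SE}$, where $S$ is classical and is not touched during the pass. We call $g$ a *certificate of order* $\beta$ if, for every such state and every attack,

$$
\sum_{\mathbf c}2^{\beta g(\mathbf c)}\,\Gamma(SX|E')_{\mathbf c}\le\Gamma(S|E). \tag{4}
$$

Here $E'$ is Eve's system before error correction, and the subscript denotes the unnormalized branch with records $\mathbf c$.

### B. Security of the reservoir

We first bound the entropy lost in Eq. (2). The following lemma is a quantum form of Hayashi's hashing bound [20]; related quantum bounds appear in Refs. [19, 21]. We give a proof because we need the coefficient of $\Gamma(X|E)$ to be exactly one. A coefficient of two would cost $1/\beta$ bits on every pass.

**Lemma 1.** *For a two-universal hash $h$ to $m$ bits,*

$$
\mathbb E_h\,\Gamma(h(X)|E)\le\Gamma(X|E)+2^{-\beta m}\operatorname{Tr}\rho .
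$$

*Proof.* Put $s=\alpha-1=\alpha\beta\in(0,1)$. We first show that positive semidefinite $A$ and $C$ satisfy

$$
\operatorname{Tr}A(A+C)^s\le\operatorname{Tr}A^{1+s}+\operatorname{Tr}AC^s. \tag{5}
$$

The function $t^s$ is a positive mixture of the functions $t/(t+b)$ with $b>0$. By scaling, it suffices to prove the corresponding inequality for $t/(1+t)$. That inequality rearranges to

$$
\operatorname{Tr}A\big[(1+C)^{-1}-(1+C+A)^{-1}\big]\le\operatorname{Tr}\zeta(A),\qquad \zeta(t)=\frac{t^2}{1+t}.
$$

The left side equals $\operatorname{Tr}\zeta(A')$, where $A'=(1+C)^{-1/2}A(1+C)^{-1/2}$. The operator $A'$ has the same eigenvalues as $A^{1/2}(1+C)^{-1}A^{1/2}\le A$. Since $\zeta$ is increasing, Eq. (5) follows.

Now let $A_x=\sigma^{-\beta/2}\rho_x\sigma^{-\beta/2}$ and $A=\sum_xA_x$. Operator concavity and monotonicity of $t^s$, two-universality, and Eq. (5) give

$$
\begin{aligned}
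\mathbb E_h\,\Gamma(h(X)|E)^\alpha
&\le\mathbb E_h\sum_x\operatorname{Tr}A_x\Big(\sum_{x':\,h(x')=h(x)}A_{x'}\Big)^s\\
&\le\sum_x\operatorname{Tr}A_x(A_x+2^{-m}A)^s
\le\sum_x\operatorname{Tr}A_x^\alpha+2^{-ms}\operatorname{Tr}A^\alpha .
\end{aligned}
$$

Take $\sigma=t\sigma_1+(1-t)\sigma_2$. Let $\sigma_1$ approach the infimum in Eq. (3), and let $\sigma_2$ approach it for the single block $\rho_E$. By (P4), the right side is in the limit at most $t^{-s}b_1^\alpha+(1-t)^{-s}b_2^\alpha$, with $b_1=\Gamma(X|E)$ and $b_2=2^{-\beta m}\operatorname{Tr}\rho$. At $t=b_1/(b_1+b_2)$ this equals $(b_1+b_2)^\alpha$. Jensen's inequality completes the proof. ∎

**Theorem 1.** *Let $g_j$ be a certificate of order $\beta_j$, for a fixed nonincreasing sequence $\beta_j$. Against any attack, including one that is coherent across passes,*

$$
\delta_j\le j\,2^{-\beta_jB_j}. \tag{6}
$$

*If all $\beta_j$ equal $\beta$ and $\tau>0$, the factor $j$ may be replaced by $(1-2^{-\beta\tau})^{-1}$. In every run without aborts, the first $w$ passes yield*

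$$
\sum_{j\le w}\ell_j\ \ge\ \sum_{j\le w}(g_j-\lambda_j-\tau)-(B_w-a_0). \tag{7}
$$

*Proof.* Equation (7) follows by summing $\ell_j+a_j\ge u_j$.

For secrecy, first let $\beta$ be constant. Let $v$ denote the classical history through pass $j$, including the released keys, and define

$$
\Phi_j=\sum_v2^{\beta a_j(v)}\,\Gamma(S_j|E)_v .
$$

Both initializations give $\Phi_0=1$. Let $v'$ denote the history just after error correction in pass $j$. Apply Eq. (4) in each branch of the earlier history, and then apply (P3) to the $\lambda_j$ parities. This gives

$$
\Psi_j:=\sum_{v'}2^{\beta u_j(v')}\,\Gamma(S_{j-1}X_j|E)_{v'}\le2^{-\beta\tau}\Phi_{j-1}. \tag{8}
$$

By (P2), further operations by Eve cannot increase this sum, and aborts only remove terms.

Whenever $\ell_j>0$, we have $\ell_j<u_j-B_j+1$. The first $\ell_j$ rows of $T_j$ form a uniformly random Toeplitz matrix. Summing (P5) over these branches gives

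$$
\delta_j\le2^{-\beta B_j}\Psi_j. \tag{9}
$$

Next we bound the contribution of each $v'$ to $\Phi_j$. If $u_j<0$, then $a_j=0$, and (P1) bounds the contribution by $\Pr(v')$. Otherwise $a_j+\ell_j=u_j$. Apply Lemma 1 to Eq. (2), and then (P3) to the disclosure of $K_j$. The contribution is at most

$$
2^{\beta(a_j+\ell_j)}\Big[\Gamma(S_{j-1}X_j|E)_{v'}+2^{-\beta(\ell_j+B_j)}\Pr(v')\Big]
\le2^{\beta u_j}\Gamma(S_{j-1}X_j|E)_{v'}+\Pr(v').
$$

Thus $\Phi_j\le1+\Psi_j\le1+2^{-\beta\tau}\Phi_{j-1}$. It follows that $\Phi_{j-1}\le j$, and that $\Phi_{j-1}\le(1-2^{-\beta\tau})^{-1}$ if $\tau>0$. Equations (8) and (9) now give both secrecy bounds.

Finally, suppose that the order drops from $\beta$ to $\beta'$ between passes. We have $\Phi=\mathbb E_v\,2^{\beta[a(v)-\widetilde H_\alpha(S|E,v)]}$. By (P1) and Jensen's inequality, its value at order $\beta'$ is at most $\Phi^{\beta'/\beta}$. The bound $\Phi_{j-1}\le j$ is therefore preserved. ∎

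The size of the reservoir sets the security level in Eq. (6), but it is subtracted only once in Eq. (7).

### C. Certificates for decoy-state BB84

We now construct certificates from the phase-error picture [22]. The next lemma is an uncertainty relation that keeps the entropy already present in $S$.

**Lemma 2.** *Let $\rho_{SE}$ have blocks $\rho_s$. Let $V_z:E\to E'$ be linear maps indexed by $z\in\{0,1\}^m$, and let $q$ be a strictly positive distribution on $z$. Define*

$$
L_x=2^{-m/2}\sum_z(-1)^{x\cdot z}V_z,\qquad
\widetilde V=\sum_z[2^mq(z)]^{-\beta/2}\,V_z\otimes|z\rangle_F .
$$

*Then $\Gamma(SX|E')$ for the blocks $L_x\rho_sL_x^\dagger$ is at most $\Gamma(S|E'F)$ for the blocks $\widetilde V\rho_s\widetilde V^\dagger$.*

*Proof.* Put $\hat L_x=2^{-m/2}\sum_z(-1)^{x\cdot z}V_z\otimes|z\rangle$. Measuring $F$ in the Hadamard basis with outcome $o$ turns $\hat L_x$ into $2^{-m/2}L_{x\oplus o}$. Each outcome gives the original state, relabeled and with weight $2^{-m}$. By (P2), it suffices to bound $\Gamma$ for the blocks $\hat L_x\rho_s\hat L_x^\dagger$.

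Let $\sigma^*$ be any full-rank state on $E'F$. Write its diagonal blocks as $t_z\sigma_z$, with $\operatorname{Tr}\sigma_z=1$ and $\sum_zt_z=1$. For $|\psi\rangle=\sum_z|\psi_z\rangle|z\rangle$, the triangle and Cauchy–Schwarz inequalities give

$$
\langle\psi|\sigma^*|\psi\rangle\le\Big(\sum_z\sqrt{t_z\langle\psi_z|\sigma_z|\psi_z\rangle}\Big)^2\le\sum_z\langle\psi_z|\sigma_z|\psi_z\rangle .
$$

Hence $\sigma^*\le\bar\sigma:=\bigoplus_z\sigma_z$. Use the state $\sigma=\bigoplus_zq(z)\sigma_z$ in Eq. (3). With the unitary $U_x=\sum_z(-1)^{x\cdot z}|z\rangle\langle z|$,

$$
\sigma^{-\beta/2}\hat L_x=2^{-m/(2\alpha)}\,U_x\,\bar\sigma^{-\beta/2}\widetilde V .
$$

The sum over the $2^m$ values of $x$ cancels the prefactor. By (P4), replacing $\bar\sigma$ by $\sigma^*$ gives an upper bound. Taking the infimum over $\sigma^*$ proves the lemma. ∎

The certificate is computed from a classical model of one pulse. The pulse has $n$ photons with probability $P_n=\sum_k\pi_ke^{-k}k^n/n!$. Given $n$, Eve chooses a *label* $y$. This is either "no click" or a click of the following kind:

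* for $n=0$, a click with no further data;
* for $n=1$, a click with two error bits, one for each basis;
* for $n\ge2$, a click with one error bit, for Alice's basis.

The intensity is then drawn from its posterior distribution given $n$, as in Ref. [3]. A click is sifted with probability $\tfrac12$. A sifted click with $n=0$ is wrong with probability $\tfrac12$. For $n=1$, a uniformly chosen one of the two error bits is the observed error. If that round is a sifted signal round, the other bit is its *phase error* $z$. In every other case we put $z=\perp$.

These rules define probabilities $W(c,z|n,y)$. Choose any real scores $f(c)$ and any strictly positive distributions $q(z|c)$ on $\{0,1\}$. Put $\iota_q(c,z)=\log[2q(z|c)]$ and $\iota_q(c,\perp)=0$, and define

$$
\Xi_\beta(f,q)=\sum_nP_n\max_y\sum_{c,z}W(c,z|n,y)\,2^{\beta[f(c)-\iota_q(c,z)]}. \tag{10}
$$

**Theorem 2.** *The function $g(\mathbf c)=\sum_{i=1}^Nf(c_i)-(N/\beta)\log\Xi_\beta(f,q)$ is a certificate of order $\beta$.*

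*Proof.* Give Eve the photon numbers $\mathbf n$, and give her Alice's basis and bit whenever $n\ge2$. For $n=1$, let Alice keep half of a maximally entangled pair. After purification, the preparation, attack and squashing form an isometry $U_{\mathbf n}$ on $E$.

The label strings $\mathbf y$ correspond to a complete set of orthogonal projectors $\Pi_{\mathbf y}$ on Alice's and Bob's systems. For $n=1$ these are Bell projectors. For $n\ge2$ they compare Bob's qubit with Alice's bit in her basis.

Let $\xi$ collect the remaining random choices: the intensities, the sifting decisions, the bases for $n\le1$, and the error flags for $n=0$. The last are uniform because Alice's bit is independent of an empty pulse. Given $\mathbf n$, these choices are independent of the attack and independent between pulses. For fixed $\xi$, the records $\mathbf c$ and phase errors $\mathbf z$ are functions of $\mathbf y$, and $\mathbf c$ is obtained by the corresponding coarse-grained projective measurement.

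Fix $(\mathbf n,\xi,\mathbf c)$, and let $m$ be the number of single-photon key rounds. In each such round, apply a controlled-NOT from Bob to Alice in the common basis. Alice's qubit now holds the error flag. Bob's qubit gives his key bit in that basis and the phase error in the conjugate basis.

Let $E'$ contain everything except $S$ and these $m$ qubits of Bob. Eve's actual information and all the other raw key bits can be generated from $E'$, $\mathbf n$ and $\xi$. By (P2), it suffices to prove Eq. (4) for this larger $E'$, with $X$ reduced to the $m$ bits.

Expanding Bob's $m$ qubits in the conjugate basis defines maps $V_z$ as in Lemma 2. They satisfy

$$
V_z^\dagger V_z=\Pr(\mathbf n,\xi)\sum_{\mathbf y\mapsto(\mathbf c,z)}U_{\mathbf n}^\dagger\Pi_{\mathbf y}U_{\mathbf n}.
$$

Apply Lemma 2 with the product of the distributions $q(z_i|c_i)$. The average over $\xi$ factorizes over pulses, so

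$$
\sum_{\mathbf n,\xi,\mathbf c}2^{\beta g(\mathbf c)}\widetilde V^\dagger\widetilde V
=\Xi_\beta^{-N}\sum_{\mathbf n,\mathbf y}\Pr(\mathbf n)\,U_{\mathbf n}^\dagger\Pi_{\mathbf y}U_{\mathbf n}
\prod_i\sum_{c,z}W(c,z|n_i,y_i)\,2^{\beta[f(c)-\iota_q(c,z)]}\le1 .
$$

For the inequality, bound each factor by its maximum over $y_i$, sum the projectors to the identity, and average over $\mathbf n$. The operators $2^{\beta g/2}\widetilde V$ thus form a trace-nonincreasing instrument on $E$, and (P2) gives Eq. (4). ∎

### D. A closed formula

A good certificate can be written down without optimization. Choose a design phase-error rate $\phi\in(0,\tfrac12)$ before the pass. Security does not depend on this guess being right. Put

$$
\theta=\beta\ln2,\quad r=\frac\nu\mu,\quad
\omega_k=\frac{\pi_ke^{-k}}{\pi_\mu e^{-\mu}},\quad
\kappa=\Big(\frac{1-\phi}{\phi}\Big)^\beta,\quad
\chi=\frac{1+(2-2\phi)^{-\beta}}2,
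$$

$$
M=\frac{r(1-\chi)}{1-r\chi},\qquad
A=\frac{M}{\omega_\nu r^2},\qquad
C=\frac1{\omega_0}\Big[\frac M{r^2}+(1-M)\frac{5-\kappa}4-1\Big].
$$

Let $N_k$ count all clicks at intensity $k$, and let $N_{\rm err}$ count the errors in the raw key.

**Corollary.** *If $\kappa<2$ and $C<1$, then*

$$
g=\frac{N_\mu\ln(1-M)+N_{\rm err}\ln(2-\kappa)+N_\nu\ln(1+A)+N_0\ln(1-C)}{\theta} \tag{11}
$$

*is a certificate of order $\beta$.*

*Proof.* Read the scores $f$ from Eq. (11). It suffices to show that every inner sum in Eq. (10) is at most 1. For "no click" it equals 1.

Given $n$, the three intensities have relative weights $1$, $\omega_\nu r^n$ and $\omega_0\delta_{n0}$. For a click, the inner sum minus 1, multiplied by the total weight, is at most

$$
\begin{aligned}
n=0:&\quad(1-M)(5-\kappa)/4-1+M/r^2-\omega_0C=0,\\
n=1:&\quad(1-M)\chi-1+M/r=0,\\
n\ge2:&\quad-M+Mr^{n-2}\le0.
\end{aligned}
$$

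For $n=1$, a sifted signal round contributes $(1-M)(2-2\phi)^{-\beta}$ times a factor that depends on the label. For zero, one and two error bits set, this factor is $1$, $[\kappa+(2-\kappa)]/2$ and $\kappa(2-\kappa)$. None exceeds 1. ∎

Let $Q_\mu$, $Q_\nu$ and $Y_0$ be the pass-averaged gains, and $E_\mu$ the signal error rate. The asymptotic decoy bounds used in Ref. [2] are

$$
Q_1^{\rm L}=\frac{Q_\nu e^{\nu-\mu}-r^2Q_\mu-(1-r^2)Y_0e^{-\mu}}{r(1-r)},\qquad
E_1^{\rm U}=\frac{E_\mu Q_\mu-Y_0e^{-\mu}/2}{Q_1^{\rm L}}.
$$

As $\theta\to0$, we have $M/\theta\to r\log(2-2\phi)/(2-2r)$ and $(\kappa-1)/\theta\to\log[(1-\phi)/\phi]$. For $\phi=E_1^{\rm U}$, the mean of Eq. (11) therefore tends to

$$
g_\infty=\tfrac12N\pi_\mu Q_1^{\rm L}\big[1-H_2(E_1^{\rm U})\big]. \tag{12}
$$

This is the asymptotic key length before the cost of error correction. The mean is analytic in $\theta$ near zero, so there is a constant $V>0$ with $\mathbb Eg\ge g_\infty-V\theta/2$ for all small $\theta$.

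## IV. Results

### A. Post-processing resource requirements

Between passes Bob keeps $B$ secret bits. On each pass he computes his parities and one Toeplitz product with $B+|X|$ inputs and $B+\ell$ outputs. The product takes quasilinear time using fast Fourier transforms [23]. Alice performs the decoding and evaluates Eqs. (1) and (11).

For a mission of at most $w_{\max}$ passes with $\delta_j\le\epsilon$, put $\Lambda=\ln(w_{\max}/\epsilon)$, $\tau=0$ and $\theta=\Lambda/B$. Theorem 1 gives

$$
\mathbb E\sum_{j\le w}\ell_j\ \ge\ w\Big(g_\infty-\mathbb E\lambda-\frac{V\Lambda}{2B}\Big)-(B-a_0). \tag{13}
$$

The recurring penalty thus falls as $1/B$.

An initially empty reservoir need not be filled all at once. One may take $\theta_j=\sqrt{\Lambda/(Vj)}$ and $B_j=\lceil\sqrt{V\Lambda j}\rceil$, provided $\theta_1$ lies in the range where the bound on $\mathbb Eg$ holds. The total statistical penalty after $w$ passes is then at most $2\sqrt{V\Lambda w}+1$, simultaneously for all $w\le w_{\max}$.

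We next ask whether the memory could be used better. A *$B$-bit scheme* is any rule that, after each pass, computes a key and a new $B$-bit secret state from the old state, the raw key and the public data. The key lengths $\ell_j\le B+N$ and the other public messages may be arbitrary randomized functions of the records so far. The initial state may be preshared. We treat error correction as private and count *gross* key, before $\lambda$ is subtracted. Any analysis of this protocol that treats a pass in isolation, and charges $\lambda$ bits for $\lambda$ parities, defines a scheme with $B=0$.

Let $\mathcal P$ be the compact convex set of distributions of $(c,z)$ obtained when Eve draws $y$ at random given $n$. We may take her choice symmetric between the two bases, so that the announced bases are merely public randomness. Consider a sequence of pairs $(c,z)$. Let $m_t$ count the single-photon key rounds with error flag $t$, and let $d_t$ count the phase errors among them. Define

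$$
J=m_0+m_1-\log\Big[\binom{m_0}{d_0}\binom{m_1}{d_1}\Big].
$$

**Lemma 3.** *Suppose that a $B$-bit scheme has $\delta_j\le\epsilon$ for all $j$ and all attacks. Let $L$ be its total key length in $w$ consecutive passes. If the pairs $(c,z)$ in these passes are drawn independently from $P\in\mathcal P$, then*

$$
\Pr[L\ge B+J+1]\le2w\epsilon .
$$

*Proof.* Eve realizes $P$ as follows. For a click with $n=0$, she sends Bob half of her own entangled pair. For $n\ge2$, she keeps one photon and forwards another, flipped if the label requires it. After the bases are announced, she learns Bob's sifted bit in both cases. For $n=1$, she applies Pauli errors coherently and keeps the register that purifies them.

In the single-photon key rounds she measures the error flags and the two weights $d_0$ and $d_1$. Their distribution is the classical one given by $P$. Bob's $m=m_0+m_1$ bits $x$ are uniform and independent of all her classical data. Up to phases she can remove, her remaining state is

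$$
|\psi_x\rangle=|\mathcal T|^{-1/2}\sum_{z\in\mathcal T}(-1)^{x\cdot z}|z\rangle ,
$$

where $\mathcal T$ is the set of strings with the measured weights. Its average over $x$ is maximally mixed in dimension $|\mathcal T|=2^{m-J}$.

Given her classical data, the $L$ key bits are a function $K(s,x)$ of $x$ and the initial $B$-bit state $s$. Consider the projector onto the span of the vectors $|K(s,x)\rangle|\psi_x\rangle$. Its rank is at most $2^{B+m}$. It always accepts the real keys, and it accepts uniform keys with probability at most $2^{B+J-L}$.

The distinguishing advantage is therefore at least $\frac12\Pr[L\ge B+J+1]$. By the hybrid argument of Sec. II C, it is at most $w\epsilon$. ∎

Let the honest channel be an element of $\mathcal P$ with record distribution $p$. Define $R(B,\epsilon)$ as the supremum, over $B$-bit schemes with all $\delta_j\le\epsilon$, of the long-run mean gross key per pulse on this channel. For a distribution $\tilde P$ of $(c,z)$, write $I(\tilde P)=\sup_q\mathbb E_{\tilde P}\,\iota_q$. This is the probability of a single-photon key round, times one minus the conditional entropy of its phase error given $c$. Let $D$ denote relative entropy.

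**Theorem 3.** *For every pass length $N$ and every $\beta\in(0,\tfrac12)$,*

$$
\lim_{B\to\infty}R(B,2^{-\beta B})
=\sup_{f,q}\Big[\mathbb E_pf-\frac{\log\Xi_\beta(f,q)}\beta\Big]
=\min_{P\in\mathcal P,\ \tilde P:\,\tilde P(c)=p(c)}\Big[I(\tilde P)+\frac{D(\tilde P\|P)}\beta\Big]. \tag{14}
$$

*The reservoir scheme attains this limit.*

*Proof.* We first show that the two expressions agree. Equation (10) is the maximum of $\mathbb E_P2^{\beta(f-\iota_q)}$ over $\mathcal P$. By the Gibbs variational formula, the middle expression is

$$
\sup_{f,q}\min_{P,\tilde P}\Big[\mathbb E_pf-\mathbb E_{\tilde P}f+\mathbb E_{\tilde P}\,\iota_q+D(\tilde P\|P)/\beta\Big].
$$

The bracket is concave and continuous in $(f,q)$. It is convex and lower semicontinuous in $(P,\tilde P)$, which ranges over a compact convex set. The minimax theorem [24] lets us exchange the two operations. The supremum over $f$ then forces $\tilde P(c)=p(c)$, and the supremum over $q$ gives $I(\tilde P)$.

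For achievability, fix $(f,q)$. Use Theorems 1 and 2 with $\tau>0$ and an order $\beta'\in(\beta,\tfrac12)$. For large $B$, every $\delta_j$ is below $2^{-\beta B}$. By Eq. (7), the gross rate is at least $\mathbb E_pf-(\log\Xi_{\beta'})/\beta'-\tau/N$. Now let $\beta'\to\beta$ and $\tau\to0$.

For the converse we use a change of measure, as in the sphere-packing bound [25]. Take a minimizing pair $(P,\tilde P)$, write $D=D(\tilde P\|P)$, and fix $\eta>0$. Consider any window of

$$
w=\Big\lfloor\frac{\beta B}{N(D+2\eta)}\Big\rfloor
$$

passes, preceded by honest passes. Let $\mathcal A$ be the event $L\ge B+J+1$. Lemma 3 gives

$$
\Pr_{\tilde P}(\mathcal A)\le2^{wN(D+\eta)}\,2w\,2^{-\beta B}
+\Pr_{\tilde P}\Big[\sum_i\log\frac{\tilde P(c_i,z_i)}{P(c_i,z_i)}>wN(D+\eta)\Big].
$$

Both terms decay exponentially in $B$, the first by the choice of $w$ and the second by Hoeffding's inequality.

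Under $\tilde P$ the records have their honest distribution, and hence so does $L$. The law of large numbers and Stirling's formula give $J/(wN)\to I(\tilde P)$. Since $0\le J\le wN$ and $L\le w(B+N)$, it follows that

$$
\mathbb EL\le B+wNI(\tilde P)+o(w),
$$

uniformly over windows. Divide by $wN$, let $B\to\infty$, and then let $\eta\to0$. ∎

The limit in Eq. (14) does not depend on $N$. Once a secret can be carried forward, the statistical penalty per pulse is set by the ratio $\log(1/\epsilon)/B$, however short the passes are.

### B. Secure key per satellite pass

To compare with all single-pass analyses at once, we derive an explicit ceiling for $B=0$.

Given $Q_\mu$, $Q_\nu$, $Y_0$ and $E_\mu$, define a stationary *reference channel* that reproduces these four numbers. Only pulses with $n\le2$ click, and two-photon clicks are error-free. Single photons have signal gain $Q_1^{\rm L}$, and independent errors of rate $E_1^{\rm U}$ in the two bases. Let $\bar m$ be the mean number of single-photon key bits, and $\bar d$ the mean number of errors among them.

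Now let Eve lower $\bar m$ to $m'=\bar m-\Delta$. She raises both single-photon error rates to $\phi'=\bar d/m'$, and raises the two-photon yield to keep $Q_\mu$ fixed. Call this attack $P$, and its record distribution $p'$.

Only the decoy statistics change. Let $b_1$ and $b_2$ be the honest mean numbers of unsifted decoy clicks and of correct sifted decoy clicks. Each falls by $s=\omega_\nu r(1-r)\Delta$. Define

$$
\mathcal D=\frac{2N}3\sum_c\frac{[p(c)-p'(c)]^2}{\min\{p(c),p'(c)\}}
=\frac{2s^2}3\Big(\frac1{b_1-s}+\frac1{b_2-s}+\frac4{N\pi_\nu(1-Q_\nu)}\Big). \tag{15}
$$

**Theorem 4.** *Suppose that $\mathcal D<\ln[1/(512\epsilon)]$. If a scheme with $B=0$ and secrecy error at most $\epsilon$ outputs at least $\ell$ gross bits with probability at least $\frac12$ on the reference channel, then*

$$
\ell<\ell^*:=m'[1-H_2(\phi')]+2\sqrt{m'v'}+\log[40(N+1)^2], \tag{16}
$$

*where $v'=(1-\phi')\log^2(2-2\phi')+\phi'\log^2(2\phi')$.*

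*Proof.* Put $\tilde P(c,z)=p(c)P(z|c)$ and $q(1|c)=\phi'$. The signal rounds have the same distribution under $\tilde P$ and $P$. Hence $\sum_i\iota_q$ has mean $m'[1-H_2(\phi')]$ and variance at most $m'v'$. By Cantelli's inequality, it exceeds its mean by more than $2\sqrt{m'v'}$ with probability at most $1/5$.

We also have $J=\sum_i\iota_q-\log\gamma$, where $\gamma$ is the probability of the observed weights $(d_0,d_1)$ given $(m_0,m_1)$. There are at most $(N+1)^2$ weight pairs, so $\gamma<1/[20(N+1)^2]$ has probability at most $1/20$. Together these estimates give $J+1\le\ell^*$ with probability at least $3/4$.

Suppose that $\ell\ge\ell^*$. The event $\mathcal A=\{L\ge J+1\}$ then has probability at least $1/4$ under $\tilde P$. Hölder's inequality gives

$$
\Pr_P(\mathcal A)\ge\Pr_{\tilde P}(\mathcal A)^4\Big(\sum_cp(c)^{4/3}p'(c)^{-1/3}\Big)^{-3N}.
$$

By Taylor's theorem, $x^{4/3}\le1+\frac43(x-1)+\frac29(x-1)^2/\min\{1,x\}$. Applied at $x=p/p'$, this shows that the last factor is at least $e^{-\mathcal D}$. Thus $\Pr_P(\mathcal A)\ge e^{-\mathcal D}/256>2\epsilon$, which contradicts Lemma 3. ∎

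Table I evaluates Eqs. (11) and (16) for the three passes and the highest-loss run of Ref. [2]. We take $B=3\times10^5$, $\theta=10^{-4}$ and $\tau=0$. For the first $10^4$ passes, Eq. (6) gives $\delta_j\le10^4e^{-30}<9.4\times10^{-10}$. We charge $\lambda=f_{\rm EC}H_2(E_\mu)|X|+40$, which includes one 40-bit verification. The security parameter per pass is then below the value $10^{-9}$ used in Ref. [2]. The ceiling uses $\epsilon=10^{-9}$, for which $\mathcal D\le14.48$ suffices. In every column $v'<1.4$, and the last term of Eq. (16) is below 78.

The published data serve as a channel model, with these conventions:

* The tabulated counts and gains are taken as expected values, and their ratios give the numbers of pulses.
* All counts and pulse numbers are multiplied by 0.95, to allow for the outcomes that Ref. [2] discloses for synchronization.
* The background windows between pulses are modeled as randomly placed vacuum decoys, as a secure system would require.
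* The measured decoy error rates, which Ref. [2] attributes in part to a modulator flaw, are not used.
* For the median pass, the listed $\nu=0.0507$ does not reproduce the listed $Q_1^{\rm L}$. We use $\nu=0.0577$, which does, and which gives the smaller key.

**Table I.** Inputs from Ref. [2], with clicks listed before the factor 0.95, and calculated quantities. Lengths are in bits per pass.

| | Best | Upper quartile | Median | 56.5 dB run |
|---|---|---|---|---|
| $\mu$; $\nu$ | 0.505; 0.0568 | 0.507; 0.0571 | 0.512; 0.0577 | 0.581; 0.0592 |
| $Q_\mu$; $Q_\nu$; $Y_0$ [$10^{-6}$] | 20.1; 2.43; 0.156 | 11.0; 1.33; 0.119 | 2.10; 0.277; 0.0665 | 0.634; 0.102; 0.0312 |
| $N_\mu$; $N_\nu$; $N_0$ | 544,056; 5630; 4640 | 279,317; 2880; 3320 | 43,375; 489; 1500 | 11,400; 156; 612 |
| $E_\mu$ [%]; $f_{\rm EC}$ | 3.12; 1.26 | 3.46; 1.223 | 4.35; 1.15 | 5.98; 1.13 |
| $\phi$ | 0.048 | 0.054 | 0.065 | 0.073 |
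| $M/\theta$ | 0.058865 | 0.058373 | 0.057344 | 0.050521 |
| $A/\theta$; $C/\theta$ | 34.725; 1.9313 | 34.414; 1.9246 | 33.540; 1.9185 | 33.951; 1.9990 |
| $g_\infty$ | 112,043 | 53,637 | 7037 | 2135 |
| $\mathbb Eg$ | 111,699 | 53,463 | 7009 | 2126 |
| $\lambda$ | 65,285 | 35,244 | 6156 | 2039 |
| $\bar m$; $\bar d$ | 155,199; 7458 | 76,979; 4158 | 10,778; 701 | 3423; 249 |
| $b_1$; $b_2$ | 2674; 2481 | 1368; 1248 | 232; 195 | 74; 60 |
| $\Delta$; $s$ | 12,000; 160.5 | 8400; 112.3 | 3000; 40.4 | 1000; 13.1 |
| $\mathcal D$ | 14.2 | 14.1 | 12.7 | 4.3 |
| Upper bound on $\ell^*$ | 101,920 | 46,660 | 4680 | 1470 |
| Single-pass key in Ref. [2] | 3374 | 0 | 0 | 0 |
| Ceiling for any isolated pass | < 36,700 | < 11,500 | 0 | 0 |
| **Reservoir, $\mathbb Eg-\lambda$, rounded down** | **46,400** | **18,200** | **850** | **85** |
| No statistical penalty, $g_\infty-\lambda$ | 46,758 | 18,393 | 881 | 96 |

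For the three passes, the reservoir retains about 99%, 99% and 97% of the key available with no statistical penalty. Its long-run yield on the best pass is more than 13 times that of Ref. [2]. Part of that gain is available from modern single-pass proofs, and the ceiling isolates the part that is not. The reservoir's mean yield exceeds the best possible single-pass median by at least 26% on the best pass and 58% on the upper-quartile pass. It is positive on the median pass and at 56.5 dB, where the ceiling is zero. Because Eq. (11) is linear in the counts, these yields hold for any time-varying channel with the same averages.

With a preloaded reservoir, the yields apply from the first pass. Starting empty costs at most $B$ bits once. Even then, the mean cumulative key exceeds the summed ceilings after 31 best passes or 45 upper-quartile passes. Filling from median passes alone would take about 350 passes, but passes of different quality can share one reservoir.

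Theorem 4 also applies to pooling. Treat $w\le1500$ upper-quartile passes as one block, and take $\Delta=8400\sqrt w$, which does not increase $\mathcal D$. The slope of $m[1-H_2(\bar d/m)]$ in $m$ is $\log(2-2\bar d/m)$, which exceeds 0.909 here. Equation (16) then gives

$$
\ell^*\le wg_\infty-6900\sqrt w+100 .
$$

Pooling must therefore combine more than 1500 passes, about 25 MB of sifted key, to match the reservoir's penalty of 174 bits per pass. The reservoir occupies 37.5 kB.

## V. Discussion and conclusion

We have shown that a small secret memory lets a satellite release key pass by pass at close to the asymptotic rate. The only change to the protocol is in privacy amplification. For the uplink of Ref. [2], the yield exceeds what any single-pass analysis of the same protocol could certify, and Theorem 3 shows that the use of memory is asymptotically optimal.

The method has operational costs. Each ground station needs its own reservoir. The reservoir is correlated with released keys, so it must be protected like raw key and must never be used as key or disclosed. Negative credits must also be entered in the balance, because dropping passes with unlucky statistics would invalidate Eq. (4). Error correction should therefore be continued until it succeeds, since an abort empties the balance and the filling cost is paid again. As in Ref. [2], we have not counted the key spent on authentication.

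Our converse bounds concern privacy amplification for the stated protocol. They do not cover changes such as biased bases or advantage distillation, and the reservoir does not raise the asymptotic loss threshold. Table I describes ideal devices with the published count rates. It does not certify the keys of the original experiment, whose apparatus had acknowledged security imperfections.

Theorem 1 uses the quantum transmission only through Eq. (4). Establishing that inequality for imperfect sources and detectors, for example with the methods of Refs. [5, 14], would extend the reservoir to flight hardware.
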